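# A Short Proof of the Bounds for Noisy Computing of the Threshold Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The threshold function $\mathsf{TH}_k$ indicates whether at least $k$ of $n$ bits equal one. Suppose that each reading of a bit is flipped independently with a known probability $p\in(0,1/2)$. Wang, Ghaddar, Zhu and Wang proved that the optimal expected number of readings for error probability $\delta=o(1)$ lies between $(1-o(1))\frac{(n-m)\log(m/\delta)}{D}$ and $(1+o(1))\frac{n\log(m/\delta)}{D}$, where $m=\min\{k,n-k+1\}$ and $D=D_{\mathsf{KL}}(p\|1-p)$. We give a short, self-contained proof of this result. The lower bound comes from one exact likelihood-ratio identity applied to $k$ disjoint error events. It uses no case distinction, auxiliary query model, posterior calculation or concentration inequality. The same argument also closes the gap between the two bounds: the optimum is $(1\pm o(1))\frac{n\log m+(n-m+1)\log(1/\delta)}{D}$.

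## I. Introduction

When data can be read only through a noisy channel, reliable computation requires repeated readings, and a basic question is how many. In the noisy query model, an algorithm must evaluate a function of an unknown $\mathbf x\in\{0,1\}^n$. A *query* names a bit and returns its value, flipped with probability $p$ independently of all other queries. The constant $p\in(0,1/2)$ is known. The algorithm may be randomized, and it may use past responses to decide what to query and when to stop. On every input it must err with probability at most $\delta>0$.

This paper concerns the function

$$
\mathsf{TH}_k(\mathbf x)\triangleq\begin{cases}1&\text{if }\sum_{i=1}^n x_i\ge k,\\0&\text{otherwise.}\end{cases}
$$

Wang et al. (2024) determined its expected query complexity up to a factor $1+o(1)$ when $\min\{k,n-k+1\}=o(n)$, and up to a factor $2+o(1)$ in general. The difficult half of their result is the lower bound.

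Our main contribution is a simpler proof of that bound. Follow the responses for one bit until the zeros outnumber the ones by $\ell$. Every string of responses that ends in this way is exactly $\theta=(p/(1-p))^\ell$ times as likely for a one-bit as for a zero-bit. So with probability $\theta$, a one-bit imitates a zero-bit perfectly up to that moment. An algorithm that usually abandons zero-bits earlier will overlook each of $k$ one-bits with probability about $\theta$. This forces $k\theta\lesssim\delta$, and so a typical zero-bit costs about $\log(k/\delta)/D$ queries. Section III turns this outline into a complete proof.

### A. Related Work

Feige et al. (1994) found the order $\Theta(n\log(m/\delta))$. Their lower bound passes to a stronger two-phase model, with non-adaptive noisy queries followed by adaptive exact ones, and hides a single one among the zeros. Zhu et al. (2024) found the leading constant for $k=1$. The lower bound of Wang et al. (2024) treats three parameter regimes, one by Le Cam's method and two by a refined genie-aided analysis of the two-phase model.

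The closest work, and the simplest earlier proof that we know of, is by Gu, Li and Xu (2025). For $k=o(n)$, they replace the three regimes by a single argument in a three-phase model. They treat larger $k$ by further reductions (see Remark 1). They also simplify the upper bound by testing the bits one at a time with asymmetric error probabilities. Gu, Li and Xu (2026) extend the three-phase method to general Boolean functions, with constant error and up to constant factors. Marcussen et al. (2026) prove a bound of a similar form for recovering an assignment under one-sided noise.

Several of our ingredients are borrowed. The idea of a hidden one is due to Feige et al. (1994). The idea of making the likelihood ratio the same for all undecided bits is due to Gu, Li and Xu (2025), as is the algorithm in Section IV. Lemmas 1 and 2 are classical facts of sequential analysis (Wald, 1947), which we reprove. The algorithm in Appendix A follows the guess-and-verify principle of Chernoff (1959). To our knowledge, the new parts are the disjoint-events argument of Section III and Theorem 3.

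### B. Notation

Logarithms are natural, and $[n]=\{1,\dots,n\}$. The *weight* of a binary vector is its number of ones, and $\mathbf e_i$ is the $i$th unit vector. We write $\mathsf P_{\mathbf x}$ and $\mathsf E_{\mathbf x}$ for probability and expectation on input $\mathbf x$. An algorithm makes $M_i$ queries to bit $i$, makes $M=\sum_iM_i$ queries in total, and outputs $\widehat{\mathsf{TH}}_k$. We set

$$
\rho\triangleq\frac p{1-p},\qquad\lambda\triangleq\log\frac1\rho,\qquad D\triangleq D_{\mathsf{KL}}(p\|1-p)=(1-2p)\lambda .
$$

Asymptotic notation refers to $n\to\infty$ with $p$ fixed, where $k$ and $\delta$ may depend on $n$.

## II. Main Results

The following two theorems contain Theorems 1 and 2 of Wang et al. (2024). Those are stated for $k\le n/2$, with $n-k$ in place of our $n-k+1$.

**Theorem 1 (Converse).** *Let $k\in[n]$ and $\delta=o(1)$. Every variable-length algorithm that computes $\mathsf{TH}_k$ with worst-case error probability at most $\delta$ satisfies*

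$$
\max_{\mathbf x}\mathsf E_{\mathbf x}[M]\ge(1-o(1))\frac{(n-k+1)\log\frac k\delta}{D}.
$$

**Theorem 2 (Achievability).** *Let $k\in[n]$ and $\delta\in(0,1)$. Algorithm 1 computes $\mathsf{TH}_k$ with worst-case error probability at most $\delta$, and*

$$
\max_{\mathbf x}\mathsf E_{\mathbf x}[M]\le\frac{n\log\frac k\delta+(1+\lambda)n}{D}.
$$

*For $\delta=o(1)$, the right side is $(1+o(1))\frac{n\log(k/\delta)}D$.*

Sections III and IV prove these theorems in full, without using the appendices.

Complementing every response and the output turns an algorithm for $\mathsf{TH}_k$ into one for $\mathsf{TH}_{n-k+1}$. Applying both theorems with threshold $m$ therefore gives the symmetric form.

**Corollary 1.** *Let $m=\min\{k,n-k+1\}$ and $\delta=o(1)$. In expectation, $(1+o(1))\frac{n\log(m/\delta)}D$ queries suffice to compute $\mathsf{TH}_k$ with error probability $\delta$, and $(1-o(1))\frac{(n-m)\log(m/\delta)}D$ are necessary.*

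The same tools give two further results, proved in Appendices A and B.

**Theorem 3 (Closing the gap).** *Let $m=\min\{k,n-k+1\}$ and $\delta=o(1)$. Among algorithms that compute $\mathsf{TH}_k$ with worst-case error probability at most $\delta$, the optimal value of $\max_{\mathbf x}\mathsf E_{\mathbf x}[M]$ is*

$$
(1\pm o(1))\frac{n\log m+(n-m+1)\log\frac1\delta}{D}.
$$

**Remark 1.** Theorem 1.3 in the arXiv version of Gu, Li and Xu (2025) gives the optimum as $(1\pm o(1))\,n\log(m/\delta)/D$ for all $\delta=o(1)$. This agrees with Theorem 3 when $m=o(n)$ or $\log(1/\delta)=o(\log n)$. It cannot hold as stated when $m=\Theta(n)$ and $\log(1/\delta)=\Omega(\log n)$. For example, for $\mathsf{MAJORITY}$ with $\delta=1/n$ it gives $(2\pm o(1))\,n\log n/D$, whereas Algorithm 2 uses at most $(\frac32+o(1))\,n\log n/D$ queries in expectation.

**Corollary 2 (Fixed-length algorithms).** *For $k\in[n]$ and $\delta=o(1)$, some algorithm computes $\mathsf{TH}_k$ with worst-case error probability at most $\delta$ and never makes more than $(1+o(1))\frac{n\log(k/\delta)}D$ queries.*

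Wang et al. (2024) prove this under the additional assumption $\delta\ge n^{-1+\Omega(1)}$.

## III. Proof of the Lower Bound

Fix an algorithm with worst-case error probability at most $\delta$. We may assume that $\mathsf E_{\mathbf x}[M]<\infty$ for all $\mathbf x$.

### A. Responses as Random Walks

For each bit $i$, draw in advance an infinite sequence $Y_{i,1},Y_{i,2},\dots$ of independent noisy readings. The $t$th query to bit $i$ is answered by $Y_{i,t}$. The run of the algorithm is then a function of these sequences and of its independent random seed. Define

$$
S_i(t)\triangleq\sum_{s=1}^t(2Y_{i,s}-1),\qquad t\ge0 .
$$

This is a $\pm1$ random walk, which drifts up if $x_i=1$ and down if $x_i=0$. For an integer $\ell\ge1$ to be chosen later, let

$$
T_i\triangleq\inf\{t:S_i(t)=-\ell\},\qquad\theta\triangleq\rho^\ell .
$$

The time $T_i$ may be infinite. It is defined by the whole walk, however much of it the algorithm reads. If $x_i=0$, then $T_i<\infty$ almost surely, by the law of large numbers.

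We use two elementary lemmas, proved in Section III-C.

**Lemma 1 (Flipping one bit).** *Let $\mathbf y$ be an input with $y_i=1$. Let $\mathcal E\subseteq\{T_i<\infty\}$ be an event determined by the seed, the walks $S_j$ with $j\ne i$, and the string $(Y_{i,1},\dots,Y_{i,T_i})$. Then*

$$
\mathsf P_{\mathbf y}(\mathcal E)=\theta\,\mathsf P_{\mathbf y-\mathbf e_i}(\mathcal E).
$$

**Lemma 2 (Ruin probability and Wald's identity).**

*(a) For each integer $h\ge1$, the walk of a one-bit ever reaches $-h$ with probability $\rho^h$, and the walk of a zero-bit ever reaches $h$ with probability $\rho^h$.*

*(b) If $N=M_i$ or $N=\min\{M_i,T_i\}$, then $\mathsf E_{\mathbf x}[S_i(N)]=(2x_i-1)(1-2p)\,\mathsf E_{\mathbf x}[N]$.*

### B. Proof of Theorem 1

***Disjoint error events.*** Fix an input $\mathbf y$ of weight $k$. For each $i$ with $y_i=1$, let

$$
\mathcal E_i\triangleq\{\widehat{\mathsf{TH}}_k=0\}\cap\{M_i<T_i<\infty\}\cap\{T_j=\infty\text{ for all }j\ne i\text{ with }y_j=1\}.
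$$

These $k$ events are disjoint, since on $\mathcal E_i$ bit $i$ is the only one-bit of $\mathbf y$ whose walk reaches $-\ell$. Each is an error on input $\mathbf y$. Lemma 1 applies to $\mathcal E_i$, because responses of bit $i$ after time $T_i$ affect neither whether $M_i<T_i$ nor the output in that case.

On input $\mathbf y-\mathbf e_i$, which has weight $k-1$, the time $T_i$ is almost surely finite. The output is $1$ with probability at most $\delta$, and each remaining one-bit $j$ has $T_j<\infty$ with probability $\theta$. Lemma 1 and the union bound give

$$
\delta\ \ge\sum_{i:y_i=1}\mathsf P_{\mathbf y}(\mathcal E_i)\ =\ \theta\sum_{i:y_i=1}\mathsf P_{\mathbf y-\mathbf e_i}(\mathcal E_i)\ \ge\ \theta\sum_{i:y_i=1}\Big(\mathsf P_{\mathbf y-\mathbf e_i}(M_i<T_i)-\delta-k\theta\Big).
$$

Rearranging,

$$
\frac1k\sum_{i:y_i=1}\mathsf P_{\mathbf y-\mathbf e_i}(M_i<T_i)\ \le\ \epsilon\triangleq\delta+k\theta+\frac{\delta}{k\theta}. \tag{1}
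$$

***The cost of reaching $-\ell$.*** Suppose $x_i=0$, and let $N=\min\{M_i,T_i\}$. Then $-S_i(N)=\ell$ if $M_i\ge T_i$, and $-S_i(N)\ge-\sup_tS_i(t)$ otherwise. The supremum is nonnegative, and by Lemma 2(a) its mean is $\sum_{h\ge1}\rho^h=\rho/(1-\rho)$. So Lemma 2(b) gives

$$
(1-2p)\,\mathsf E_{\mathbf x}[M_i]\ \ge\ \mathsf E_{\mathbf x}[-S_i(N)]\ \ge\ \ell\,\mathsf P_{\mathbf x}(M_i\ge T_i)-\frac\rho{1-\rho}.
$$

Multiplying by $\lambda$ and using $\lambda\le1/\rho-1$, we obtain

$$
D\,\mathsf E_{\mathbf x}[M_i]\ \ge\ \mathsf P_{\mathbf x}(M_i\ge T_i)\log\frac1\theta-1. \tag{2}
$$

***Averaging over inputs.*** The map $(\mathbf y,i)\mapsto(\mathbf y-\mathbf e_i,i)$ is a bijection from weight-$k$ inputs with a marked one to weight-$(k-1)$ inputs with a marked zero. By (1), the average of $\mathsf P_{\mathbf x}(M_i\ge T_i)$ over the latter pairs $(\mathbf x,i)$ is at least $1-\epsilon$. Let $\mathbf X$ be a uniformly random input of weight $k-1$. It has $n-k+1$ zeros, so (2) yields

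$$
D\,\mathsf E\Big[\sum_{i:X_i=0}M_i\Big]\ \ge\ (n-k+1)\Big((1-\epsilon)\log\frac1\theta-1\Big). \tag{3}
$$

Finally, let $\ell$ be the least positive integer with $k\rho^\ell\le\delta\log\frac1\delta$. Since $\delta\log\frac1\delta<1\le k$, minimality gives $k\theta>\rho\,\delta\log\frac1\delta$. Hence

$$
\epsilon\le\delta+\delta\log\tfrac1\delta+\frac1{\rho\log\frac1\delta}=o(1),\qquad\log\frac1\theta\ge\log\frac k\delta-\log\log\frac1\delta=(1-o(1))\log\frac k\delta .
$$

The right side of (3) is therefore at least $(1-o(1))(n-k+1)\log\frac k\delta$, uniformly in $n$ and $k$. The left side is at most $D\max_{\mathbf x}\mathsf E_{\mathbf x}[M]$. This proves Theorem 1. $\blacksquare$

### C. Proof of Lemmas

*Proof of Lemma 1.* Condition on the seed and on the walks $S_j$ with $j\ne i$. They are independent of walk $i$ and have the same law under both inputs. The event $\mathcal E$ now says that $(Y_{i,1},\dots,Y_{i,T_i})$ belongs to a certain countable set of strings, each of which first reaches $-\ell$ at its last symbol. Such a string has $u$ ones and $u+\ell$ zeros for some $u$. Its probability is $(1-p)^up^{u+\ell}$ under $\mathbf y$ and $p^u(1-p)^{u+\ell}$ under $\mathbf y-\mathbf e_i$. The ratio is $\theta$, and summing over the strings proves the lemma. $\blacksquare$

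*Proof of Lemma 2.* For a one-bit, (a) is Lemma 1 with $\ell=h$ and $\mathcal E=\{T_i<\infty\}$. The case of a zero-bit is symmetric.

For (b), write $S_i(N)=\sum_{t\ge1}(2Y_{i,t}-1)\mathbf 1\{N\ge t\}$. The event $\{N\ge t\}$ is determined by the seed, the other walks and $Y_{i,1},\dots,Y_{i,t-1}$, so it is independent of $Y_{i,t}$. As $\mathsf E_{\mathbf x}[N]<\infty$, we may take expectations term by term. $\blacksquare$

***Why is this proof shorter?*** The two-phase and three-phase proofs examine each bit after a fixed *number* of responses. The likelihood ratio at that time is random. Wang et al. (2024) control it with typical sets and binomial estimates. Gu, Li and Xu (2025) restrict to a window of typical counts and then equalize the ratio by randomly revealing bits. Both must also simulate the algorithm in a stronger model and analyze its adaptive exact queries.

At a fixed *level* of the walk, the ratio is already the constant $\theta$. The disjointness of the events $\mathcal E_i$ then supplies the factor $k$ directly for the original algorithm, so none of those steps is needed.

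## IV. Proof of the Upper Bound

We use the asymmetric bit-by-bit test of Gu, Li and Xu (2025).

> **Algorithm 1.** Set $a=\lceil\lambda^{-1}\log(k/\delta)\rceil$ and $b=\lceil\lambda^{-1}\log(n/\delta)\rceil$.
> 1. For $i=1,\dots,n$, query bit $i$ until its walk reaches $-a$ or $b$.
> 2. As soon as $k$ walks have stopped at $b$, halt and return $1$. If this never happens, return $0$.

Any $a+b$ consecutive equal responses end the test of a bit, so $\mathsf E_{\mathbf x}[M]<\infty$.

***Error analysis.*** If $\mathsf{TH}_k(\mathbf x)=1$, fix $k$ one-bits. An error requires one of their walks to reach $-a$. By Lemma 2(a), this has probability at most $k\rho^a\le\delta$. If $\mathsf{TH}_k(\mathbf x)=0$, an error requires the walk of some zero-bit to reach $b$. This has probability at most $n\rho^b\le\delta$.

***Query analysis.*** By Lemma 2(b), every algorithm with finite expected length satisfies

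$$
D\,\mathsf E_{\mathbf x}[M]\le\lambda\,\mathsf E_{\mathbf x}\Big[\sum_{i=1}^n|S_i(M_i)|\Big]. \tag{4}
$$

At every moment of Algorithm 1, all walks are within distance $b$ of the origin, and all but at most $k$ are within distance $a\le b$. The sum of their distances is thus at most $B\triangleq(n-k)a+kb$. Hence

$$
D\,\mathsf E_{\mathbf x}[M]\le\lambda B\le n\log\frac k\delta+k\log\frac nk+\lambda n\le n\log\frac k\delta+(1+\lambda)n. \tag{5}
$$

This proves Theorem 2. $\blacksquare$

## V. Conclusion and Discussion

Both bounds of Wang et al. (2024) follow from elementary properties of a biased random walk. The algorithm follows the walks of zero-bits down to depth about $\lambda^{-1}\log(k/\delta)$, and inequality (1) shows that every reliable algorithm must do nearly the same. We mention two questions that this paper leaves aside.

*Constant $\delta$.* Inequality (3) is not asymptotic, and it gives the correct order for $k\le(n+1)/2$ and every sufficiently small constant $\delta$. It does not identify the leading constant in that setting.

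*Other channels.* Lemma 1 is exact because the walk cannot jump over a level. For other noise models, the overshoot of the log-likelihood ratio would have to be controlled.

## Appendix A. Detailed Proof of Theorem 3

By symmetry, we assume $k=m\le(n+1)/2$.

### A. Lower Bound

Inequality (3) counts only the queries to the zeros of $\mathbf X$. After complementation, the next proposition counts the queries to its ones.

**Proposition 1.** *Let $n/2\le r\le n-1$, and let $\mathbf X'$ be a uniformly random input of weight $r$. Every algorithm for $\mathsf{TH}_r$ with finite expected length and worst-case error probability at most $\delta=o(1)$ satisfies*

$$
D\,\mathsf E\Big[\sum_{i:X'_i=0}M_i\Big]\ge(1-o(1))(n-r)\log n .
$$

For $k\ge2$, apply the proposition to the complemented algorithm, with $r=n-k+1$ and $\mathbf X'=\mathbf 1-\mathbf X$. It shows that the ones of $\mathbf X$ receive at least $(1-o(1))(k-1)\log n/D$ queries in expectation. This is trivially true for $k=1$. Adding (3) and using $n\ge k$,

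$$
D\,\mathsf E[M]\ge(1-o(1))\Big((n-k+1)\log\frac k\delta+(k-1)\log k\Big)=(1-o(1))\Big(n\log k+(n-k+1)\log\frac1\delta\Big).
$$

It remains to prove the proposition.

*Proof of Proposition 1.* Let $\mu=\min\{\delta^{-1/2},\log n\}$, so that $\mu\to\infty$ and $\mu<r$. Define $T_i$ and $\theta$ using the least positive integer $\ell$ with $r\rho^\ell\le\mu$. Then $\rho\mu<r\theta\le\mu$. Call bit $j$ *unfinished* if $M_j<T_j<\infty$.

Let $\mathbf y$ have weight $r$, and let $y_j=1$. The event that $j$ is unfinished and the output is $1$ is an error on input $\mathbf y-\mathbf e_j$. By Lemma 1, it has probability at most $\theta\delta$ on input $\mathbf y$. The output on $\mathbf y$ is $0$ with probability at most $\delta$, so

$$
\mathsf P_{\mathbf y}(\text{some one-bit of }\mathbf y\text{ is unfinished})\le\delta+r\theta\delta\le2\sqrt\delta. \tag{6}
$$

Now let $\mathbf z$ have weight $r+1$. For each $i$ with $z_i=1$, let $\mathcal F_i$ be the event that $i$ is unfinished and no other one-bit of $\mathbf z$ is. These events are disjoint. Lemma 1 applies to $\mathcal F_i$, because a run with $M_i<T_i$ does not depend on the later responses of bit $i$. Together with (6), this gives

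$$
1\ge\sum_{i:z_i=1}\mathsf P_{\mathbf z}(\mathcal F_i)=\theta\sum_{i:z_i=1}\mathsf P_{\mathbf z-\mathbf e_i}(\mathcal F_i)\ge\theta\sum_{i:z_i=1}\Big(\mathsf P_{\mathbf z-\mathbf e_i}(M_i<T_i)-2\sqrt\delta\Big).
$$

Averaging over $\mathbf z$ as in Section III-B, the mean of $\mathsf P_{\mathbf y}(M_i<T_i)$ over weight-$r$ inputs $\mathbf y$ and their zeros $i$ is at most $2\sqrt\delta+1/(\rho\mu)=o(1)$. Moreover, $\log(1/\theta)\ge\log(r/\mu)=(1-o(1))\log n$. The proposition now follows from (2). $\blacksquare$

### B. Upper Bound

If $k\le n/\log n$, then $n-k+1\sim n$ and Theorem 2 gives the claim. Suppose that $k>n/\log n$, so that $\log k\sim\log n$, and that $n\ge3$.

> **Algorithm 2.** Set $a=\lceil\lambda^{-1}\log(n\log n)\rceil$ and $c=\lceil\lambda^{-1}\log(1/\delta)\rceil$.
> 1. Query each bit until its walk reaches $\pm a$. Let $\mathcal C$ be a set of $k$ bits at $a$ or a set of $n-k+1$ bits at $-a$, whichever exists.
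> 2. Continue the walks one at a time until they reach $\pm(a+c)$, starting with those in $\mathcal C$. Return $1$ as soon as $k$ walks are at $a+c$. Return $0$ as soon as $n-k+1$ walks are at $-(a+c)$.

One of the two stopping conditions holds by the time all bits have been processed. The expected length is finite, as for Algorithm 1.

***Error analysis.*** An error requires some walk to reach distance $a+c$ from the origin against its drift. By Lemma 2(a), this has probability at most $n\rho^{a+c}\le\delta$.

***Query analysis.*** With probability at least $1-n\rho^a\ge1-1/\log n$, no walk ever reaches distance $a$ against its drift. In that case Step 2 processes only the bits of $\mathcal C$, and $|\mathcal C|\le n-k+1$. Otherwise it processes at most $n$ bits. By (4),

$$
D\,\mathsf E_{\mathbf x}[M]\le\lambda na+\lambda c\Big(n-k+1+\frac n{\log n}\Big)=(1+o(1))\Big(n\log k+(n-k+1)\log\frac1\delta\Big).
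$$

This completes the proof of Theorem 3. $\blacksquare$

## Appendix B. Fixed-length Algorithms

We prove Corollary 2. Let $\gamma=n^{-1/4}$, and let $B$ be as in Section IV. Run Algorithm 1, but stop with an arbitrary output if it has not finished after $t=\lceil(1+\gamma)B/(1-2p)\rceil$ queries. By (5), $t\le(1+o(1))\,n\log(k/\delta)/D$.

Let $Z_s=1$ if the $s$th response received is correct and $Z_s=-1$ otherwise. After the algorithm halts, extend the sequence by independent copies. The $Z_s$ are independent with mean $1-2p$. If the algorithm makes $t$ queries, then $Z_1+\dots+Z_t$ is at most the sum of the walks' distances from the origin at that moment. This sum is at most $B\le(1-2p)t/(1+\gamma)$.

By the inequality of Hoeffding (1963), a sum of $t$ independent $\pm1$ variables falls at least $u\ge0$ below its mean with probability at most $e^{-u^2/(2t)}$. Take $u=(1-2p)t\gamma/(1+\gamma)$ and use $B\ge n\lambda^{-1}\log(1/\delta)$. The cutoff is then reached with probability at most

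$$
\exp\Big(-\frac{(1-2p)\gamma^2B}{4}\Big)\le\exp\Big(-\frac{(1-2p)\sqrt n}{4\lambda}\log\frac1\delta\Big)\le\delta
$$

for large $n$. The total error probability is at most $2\delta$, and replacing $\delta$ by $\delta/2$ proves the corollary. $\blacksquare$
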